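\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\yc}{\check{y}}
\newcommand{\HT}{\hat{t}_{y\pi}}
\newcommand{\KD}{\mathcal{D}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A Berry-Esseen theorem for pivotal sampling\\ and strongly Rayleigh designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Under ordered pivotal sampling, the Horvitz-Thompson estimator is known to be asymptotically normal when the inclusion probabilities stay away from one, a fourth moment is bounded and the variance does not degenerate. We prove a Berry-Esseen inequality which needs none of these assumptions. It holds with an absolute constant for every strongly Rayleigh design, which includes pivotal sampling along any fixed tree. The error bound is a truncated third-moment analogue of the Sen-Yates-Grundy variance, and its order is attained for every design. For pivotal sampling, the resulting Lindeberg condition is also necessary under a condition of Feller type. We deduce a necessary and sufficient condition in the model-assisted approach, and we show that the inequality fails for the local pivotal method.
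\end{abstract}

\section{Introduction} \label{sec:intro}

Pivotal sampling (Deville and Till\'e, 1998; Srinivasan, 2001) draws a fixed-size sample with given inclusion probabilities through a succession of duels between units. For the ordered version, Chauvet (2015) obtained the asymptotic normality of the Horvitz-Thompson (HT) estimator from a martingale central-limit theorem. His assumptions, recalled as (H1)-(H3) in Section \ref{sec:tcl}, also underlie the later theorems of Chauvet and Le Gleut (2021) and Chauvet (2019). These theorems give no rate of convergence. They also require the dispersion between neighbouring units to be comparable to the dispersion in the whole population. This excludes the populations for which the ordering improves the order of magnitude of the variance.

Pivotal sampling belongs to the class of strongly Rayleigh designs, as do conditional Poisson sampling and Sampford sampling (Br\"and\'en and Jonasson, 2012). The central-limit theorem that these authors give for the class needs the variance to be equivalent to that of Poisson sampling. For determinantal designs, Loonis and Mary (2019) apply a theorem of Soshnikov (2002), which restricts both the largest weighted value and the growth of the mean. Another line of work derives normal approximations from the absence of zeros of a generating function, see Ghosh et al.\ (2017), Michelen and Sahasrabudhe (2019) and Dinh et al.\ (2021). The zero-free strip supplied by the strong Rayleigh property has a width inversely proportional to the range of the weighted values, so that this approach calls for a range which is small compared with the standard error.

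For sums of independent variables, none of these restrictions is needed: the distance to normality is at most an absolute constant times a truncated third moment (Osipov, 1966; Feller, 1968). We prove that the same is true for all strongly Rayleigh designs. The bound involves only the differences between weighted values, and only the inclusion probabilities of orders one and two. For pivotal sampling we also prove the converse of Feller type, in the spirit of the necessary and sufficient condition of H\'ajek (1964) for conditional Poisson sampling.

Section \ref{sec:nota} sets the notation. Section \ref{sec:ops} describes pivotal sampling and establishes the estimates on characteristic functions which we need. The design-based theorems are in Section \ref{sec:tcl}, the model-assisted theorem is in Section \ref{sec:model}, and Section \ref{sec:conc} lists what remains open. The Appendix contains three lemmas, and the statements of the general results that we quote.

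\section{Notation} \label{sec:nota}

A sample $S$ of fixed size $n$ is drawn in $U=\{1,\ldots,N\}$ according to a design $p(\cdot)$. Let $I_k$ be the indicator of $\{k\in S\}$, and let $\pi_k=E(I_k)>0$ and $\pi_{kl}=E(I_kI_l)$. The total $t_y=\sum_{k\in U}y_k$ is estimated by $\HT=\sum_{k\in S}\yc_k$, where $\yc_k=y_k/\pi_k$. The values $y_k$ are deterministic, except in Section \ref{sec:model}. Limits refer to an arbitrary sequence of populations, designs and values, whose index is left implicit.

For $k\ne l$, put $\Delta_{kl}=\pi_k\pi_l-\pi_{kl}$ and $d_{kl}=|\yc_k-\yc_l|$. For a real or complex vector $x$, define
\[
T(x)=\sum_{k\in U}x_k(I_k-\pi_k),\quad Q(x)=\sum_{k<l}\Delta_{kl}(x_k-x_l)^2,\quad B(x)=\sum_{k<l}\Delta_{kl}|x_k-x_l|^3 .
\]
As the size is fixed, $T(x)$ is unchanged when a constant is added to $x$, and $\sum_{l\neq k}\Delta_{kl}=\pi_k(1-\pi_k)$. For real $x$, this gives the Sen-Yates-Grundy formula $V\{T(x)\}=Q(x)$. We write $\sigma^2=V(\HT)=Q(\yc)$ and assume that $\sigma>0$. Our aim is to compare
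\begin{equation} \label{def:lambda}
\KD=\sup_{u\in\mathbb{R}}\left|\Pr\left(\frac{\HT-t_y}{\sigma}\le u\right)-\Phi(u)\right|
\qquad\text{with}\qquad
\Lambda=\sum_{k<l}\Delta_{kl}\,\psi\!\left(\frac{d_{kl}}{\sigma}\right),
\end{equation}
where $\Phi$ is the standard normal distribution function and $\psi(u)=\min(u^2,u^3)$.

The generating polynomial of the design is $g(z)=E\prod_{k\in S}z_k$. The design is \emph{strongly Rayleigh} if $g(z)\ne0$ whenever all the $z_k$ have a positive imaginary part (Borcea et al., 2009). Such a design is negatively associated (Appendix \ref{app:quoted}), so that $\Delta_{kl}\ge0$ and $0<\Lambda\le1$. For a real vector $u$, the \emph{tilted} design is proportional to $p(s)\exp(\sum_{k\in s}u_k)$. Its generating polynomial is proportional to $g(e^{u_1}z_1,\ldots,e^{u_N}z_N)$, so that tilting preserves both the sample size and the strong Rayleigh property. A subscript $u$, as in $E_u$, $Q_u$ or $B_u$, refers to the tilted design.

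Finally, $D_x$ is the diagonal matrix with diagonal $x$, $\|\cdot\|$ is the operator norm, and $f(x)$ is the vector with entries $f(x_k)$ for a function $f$.

\section{Pivotal sampling and strongly Rayleigh designs} \label{sec:ops}

Fix a binary tree whose leaves are the units. Unit $k$ starts with the probability $\pi_k$. At each internal node, the two units coming from below meet, with current probabilities $q_1$ and $q_2$.
\begin{itemize}
\item If $q_1+q_2<1$, one unit is rejected and the other goes on with $q_1+q_2$. The first unit goes on with probability $\lambda=q_1/(q_1+q_2)$.
\item If $q_1+q_2\ge1$, one unit is selected and the other goes on with $q_1+q_2-1$. The first unit goes on with probability $\lambda=(1-q_1)/(2-q_1-q_2)$.
\end{itemize}
A ratio $0/0$ is read as $1/2$. The unit leaving the root has probability $0$ or $1$, and is rejected or selected accordingly. We call this design \emph{pivotal sampling}. In \emph{ordered} pivotal sampling, unit $1$ meets unit $2$, the survivor meets unit $3$, and so on.

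A design of fixed size is \emph{determinantal} if $g(z)=\det(\Gamma^*D_z\Gamma)$ for some $N\times n$ matrix $\Gamma$ with $\Gamma^*\Gamma=\Id$. Its kernel is the projection $K=\Gamma\Gamma^*$. Expanding $g(\one+z)=\det(\Id+D_zK)$ gives $\pi_k=K_{kk}$ and $\Delta_{kl}=|K_{kl}|^2$. Such a design is strongly Rayleigh, since $\Gamma^*D_z\Gamma$ has a positive definite imaginary part when all $\im z_k>0$. The next construction is close to the plane rotations of Loonis and Mary (2019), and we claim no novelty for it.

\begin{prop} \label{prop:det}
Pivotal sampling is determinantal.
\end{prop}

\begin{proof}
We use induction on $N$, allowing zero probabilities. The case $N=1$ is trivial. Let $1$ and $2$ be sibling leaves, and replace them by a single leaf carrying the probability of the survivor. The reduced design has a polynomial $\tilde g$ and a matrix $\tilde\Gamma$, in which $v$ denotes the row of the new leaf. The identity of the survivor is independent of the reduced sample.

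If $\pi_1+\pi_2<1$, then $g(z)=\tilde g(\lambda z_1+(1-\lambda)z_2,z_3,\ldots)$, and we replace $v$ by the two rows $\sqrt{\lambda}\,v$ and $\sqrt{1-\lambda}\,v$. Otherwise, $g(z)=w\,\tilde g(z_1z_2/w,z_3,\ldots)$ with $w=(1-\lambda)z_1+\lambda z_2$. We then replace $v$ by the rows $(\sqrt{\lambda}\,v,\sqrt{1-\lambda})$ and $(\sqrt{1-\lambda}\,v,-\sqrt{\lambda})$, and append a zero to the other rows. The last diagonal entry of $\Gamma^*D_z\Gamma$ is $w$. Its Schur complement is $\tilde\Gamma^*D_{(z_1z_2/w,z_3,\ldots)}\tilde\Gamma$, because
\[
\lambda z_1+(1-\lambda)z_2-\lambda(1-\lambda)(z_1-z_2)^2/w=z_1z_2/w .
\]
In both cases $\Gamma^*\Gamma=\Id$ and $g(z)=\det(\Gamma^*D_z\Gamma)$.
\end{proof}

In the rest of this section, the design is any strongly Rayleigh design of fixed size. We first bound the modulus of the characteristic function. Determinantal representations were used by Knese (2019) to obtain related bounds on stable polynomials.

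\begin{prop} \label{prop:mod}
For any real vector $x$,
\begin{equation} \label{eq:mod}
\left|Ee^{\ii T(x)}\right|\le\exp\Big[-\sum_{k<l}\Delta_{kl}\{1-\cos(x_k-x_l)\}\Big].
\end{equation}
\end{prop}

\begin{proof}
Put $u=\cos(x)$ and $v=\sin(x)$. The real polynomial $g(\lambda\one+\alpha u+\beta v)$ is homogeneous of degree $n$ in $(\lambda,\alpha,\beta)$ and equals $1$ at $(1,0,0)$. For real $\alpha,\beta$ it has no root with $\im\lambda>0$, hence only real roots. By the Helton-Vinnikov theorem (Appendix \ref{app:quoted}), it equals $\det(\lambda\Id+\alpha X+\beta Y)$ for some real symmetric $n\times n$ matrices $X,Y$.

The second derivatives at $\alpha=0$ in $\log g(\one+\alpha u)=\log\det(\Id+\alpha X)$ give $\tr X^2=\sum_k\pi_ku_k^2-Q(u)$, and likewise for $Y$. Hence $Z=X+\ii Y$ satisfies
\[
\tr Z^*Z=\tr X^2+\tr Y^2=n-Q(u)-Q(v)=n-2\sum_{k<l}\Delta_{kl}\{1-\cos(x_k-x_l)\}.
\]
Applying $r\le e^{r-1}$ to the eigenvalues of $Z^*Z$, we get
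\[
|Ee^{\ii T(x)}|^2=|g(u+\ii v)|^2=\det Z^*Z\le\exp(\tr Z^*Z-n). \qedhere
\]
\end{proof}

The ratio between the Laplace transform and its Gaussian counterpart is the entire function
\[
H(z)=e^{-Q(z)/2}\,Ee^{T(z)},\qquad z\in\mathbb{C}^N .
\]

\begin{prop} \label{prop:complex}
Let $x$ be real, and let $f:\mathbb{R}\to\mathbb{C}$ be continuous and piecewise affine, with $|f'|\le R$ and $\int|\re f'|\le L$. Then
\[
|H\{f(x)\}|\le\exp\left\{\tfrac32R^3e^{4L}B(x)\right\}.
\]
\end{prop}

\begin{proof}
Write $f(x)=u+\ii v$ with $u,v$ real, and put $b=R^3e^{4L}B(x)$. Since $\re Q(u+\ii v)=Q(u)-Q(v)$,
\[
\log|H\{f(x)\}|=\left\{\log Ee^{T(u)}-\frac{Q(u)}2\right\}+\left\{\log|E_ue^{\ii T(v)}|+\frac{Q_u(v)}2\right\}+\frac{Q(v)-Q_u(v)}2 .
\]
We use Lemma \ref{lem:tilt} in Appendix \ref{app:cum}. For $0\le\lambda\le1$, it gives $B_{\lambda u}(x)\le e^{4L}B(x)$. It also shows that, under the design tilted by $\lambda u$, all joint third cumulants of $T(u)$ and $T(v)$ are at most $2b$ in absolute value. The third derivative of $\log Ee^{\lambda T(u)}$ and the first derivative of $Q_{\lambda u}(v)$ with respect to $\lambda$ are such cumulants. Thus the first term above is at most $b/3$, and the third is at most $b$. By Proposition \ref{prop:mod} for the tilted design, and since $1-\cos r\ge r^2/2-|r|^3/6$, the second term is at most $B_u(v)/6\le b/6$.
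\end{proof}

Since $H(0)=1$, this upper bound on $|H|$ can be turned into a bound on $|H-1|$. Positive harmonic functions play a comparable role in Michelen and Sahasrabudhe (2019). Here we move along one short interval of values at a time, so that the exponential loss involves the sum of $m$ and $t\ell$ and not their product.

\begin{prop} \label{prop:block}
Suppose that $x$ has entries in $[0,m\ell]$, where $m\ge1$ is an integer and $\ell>0$. For $t>0$,
\[
|H(\ii tx)-1|\le3^m(e^{\varepsilon}-1),\qquad\text{where }\ \varepsilon=12\,t^3e^{8t\ell}B(x).
\]
\end{prop}

\begin{proof}
For $j=1,\ldots,m$, let $f_j(r)=\min[\max\{r-(j-1)\ell,0\},\ell]$, so that $x=\sum_jf_j(x)$. Consider the entire functions
\[
G_j(w)=e^{\varepsilon}-H\Big\{\ii t\sum_{r<j}f_r(x)+wf_j(x)\Big\}.
\]
For $|w|\le2t$, Proposition \ref{prop:complex} applies with $R=2t$ and $L=2t\ell$, and gives $\re G_j(w)\ge0$. Carath\'eodory's inequality (Appendix \ref{app:quoted}) yields $|G_j(\ii t)-G_j(0)|\le2|G_j(0)|$. Now $G_1(0)=e^\varepsilon-1$ and $G_{j+1}(0)=G_j(\ii t)$. Hence $|G_j(0)|\le3^{j-1}(e^\varepsilon-1)$, and
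\[
|H(\ii tx)-1|=|G_m(\ii t)-G_1(0)|\le\sum_{j=1}^m2\cdot3^{j-1}(e^\varepsilon-1)\le3^m(e^\varepsilon-1). \qedhere
\]
\end{proof}

It remains to cut a general vector into pieces of bounded range.

\begin{prop} \label{prop:cut}
Suppose that $\sigma=1$. Let $t>0$, $\tau=\max(1,t)$ and $h\ge1$. There are vectors $x^1,\ldots,x^J$ with entries in $[0,h]$ such that
\begin{gather}
\Big|Ee^{\ii tT(\yc)}-\prod_{j}Ee^{\ii tT(x^j)}\Big|\le\frac{8t\tau\Lambda}{h}, \label{eq:cut1}\\
0\le1-\sum_jQ(x^j)\le2\Lambda,\qquad\sum_jB(x^j)\le h\Lambda. \label{eq:cut2}
\end{gather}
\end{prop}

\begin{proof}
We begin with a covariance inequality of the kind found in Newman (1984) and Bulinski and Shabanovich (1998). Let $F$ and $G$ be real functions of $(I_k)_{k\in A}$ and $(I_l)_{l\in A'}$, where $A\cap A'=\emptyset$. Suppose that switching $I_k$ changes $F$ by at most $\mu_k$, and that switching $I_l$ changes $G$ by at most $\mu_l$. With $F_0=\sum_A\mu_kI_k$ and $G_0=\sum_{A'}\mu_lI_l$, the functions $F_0\pm F$ and $G_0\pm G$ are nondecreasing. By negative association,
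\[
\Cov(F_0+F,G_0+G)+\Cov(F_0-F,G_0-G)\le0 .
\]
Together with the same inequality for $-G$, this gives
\begin{equation} \label{eq:newman}
|E(FG)-E(F)E(G)|\le\sum_{k\in A,\,l\in A'}\Delta_{kl}\mu_k\mu_l .
\end{equation}
For complex $F$ and $G$, (\ref{eq:newman}) holds with an additional factor $2$. To see it, multiply $F$ by a constant of modulus one which makes $E(FG)-E(F)E(G)$ real, and take real parts.

Take a grid $\theta+h\mathbb{Z}$, and let $r_0<\cdots<r_J$ be consecutive grid points with all the $\yc_k$ in $(r_0,r_J)$. Put $x^j_k=\min\{\max(\yc_k-r_{j-1},0),h\}$. The numbers $d^j_{kl}=|x^j_k-x^j_l|$ satisfy $\sum_jd^j_{kl}=d_{kl}$ and $d^j_{kl}\le\min(d_{kl},h)$. Thus $\sum_j(d^j_{kl})^3\le d_{kl}^2\min(d_{kl},h)\le h\psi(d_{kl})$, which proves the last inequality in (\ref{eq:cut2}).

Let $\nu_{kl}$ be the number of grid points in $[\min(\yc_k,\yc_l),\max(\yc_k,\yc_l))$. If $\nu_{kl}=0$, at most one $d^j_{kl}$ is nonzero. Therefore
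\[
0\le1-\sum_jQ(x^j)\le e_1:=\sum_{k<l}\Delta_{kl}d_{kl}^2\min(1,\nu_{kl}).
\]
Up to an additive constant, $x^1+\cdots+x^j$ equals $\min(\yc-r_j,0)$, which vanishes outside $A=\{k:\yc_k\le r_j\}$. The vector $x^{j+1}$ vanishes outside $A'=U\setminus A$. For $k\in A$ and $l\in A'$, both $r_j-\yc_k$ and $x^{j+1}_l$ are at most $d_{kl}$. We apply the complex form of (\ref{eq:newman}) to $F=e^{\ii tT(x^1+\cdots+x^j)}$ and $G=e^{\ii tT(x^{j+1})}$, and sum over $j$. The left-hand side of (\ref{eq:cut1}) is then at most
\[
e_2:=2\sum_{k<l}\Delta_{kl}\,\nu_{kl}\min(2,td_{kl})^2 .
\]
When $\theta$ is uniform on $[0,h)$, the mean of $\nu_{kl}$ is $d_{kl}/h$. So the mean of $e_1$ is at most $\Lambda$. Since $d\min(2,td)^2\le2t\tau\psi(d)$ for all $d\ge0$, the mean of $e_2$ is at most $4t\tau\Lambda/h$. It suffices to choose $\theta$ such that $e_1/\Lambda+he_2/(4t\tau\Lambda)\le2$.
\end{proof}

\section{A design-based Berry-Esseen theorem} \label{sec:tcl}

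The main result makes no assumption on the inclusion probabilities, and none on the variable of interest beyond $\sigma>0$.

\begin{theo} \label{theo:be}
There is an absolute constant $C$ such that, for every strongly Rayleigh design of fixed size, and in particular for pivotal sampling,
\[
\sup_{u\in\mathbb{R}}\left|\Pr\left(\frac{\HT-t_y}{\sigma}\le u\right)-\Phi(u)\right|
\le C\sum_{k<l}(\pi_k\pi_l-\pi_{kl})\min\left\{\frac{|\yc_k-\yc_l|^2}{\sigma^2},\frac{|\yc_k-\yc_l|^3}{\sigma^3}\right\}.
\]
\end{theo}

\begin{proof}
We have to prove that $\KD\le C\Lambda$, and we may assume that $\sigma=1$ and $\Lambda\le1/4$. Let $\varphi(t)=Ee^{\ii tT(\yc)}$. Fix $0<t\le1/(2\Lambda)$ and put $\tau=\max(1,t)$, so that $\tau\Lambda\le1/2$. For $d\geq 0$,
\[
t^2d^2/2-1+\cos(td)\le\min(t^2d^2/2,\,t^3d^3/6)\le t^2\tau\psi(d)/2 .
\]
Proposition \ref{prop:mod} therefore gives
\begin{equation} \label{eq:decay}
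|\varphi(t)|\le e^{-t^2(1-\tau\Lambda)/2}\le e^{-t^2/4}.
\end{equation}
Choose $m=\lceil\tau^{5/3}\rceil$, $\ell=\tau^{2/3}$ and $h=m\ell$, so that $\tau^{7/3}\le h\le2\tau^{7/3}$. Put
\[
\eta=12\cdot3^mt^3e^{8t\ell}h\Lambda\le24\,t^3\tau^{7/3}e^{11\tau^{5/3}}\Lambda .
\]
If $\eta>1$, then (\ref{eq:decay}) gives $|\varphi(t)-e^{-t^2/2}|\le2\eta e^{-t^2/4}$.

Suppose now that $\eta\le1$. Take the vectors $x^j$ of Proposition \ref{prop:cut}, and apply Proposition \ref{prop:block} to each of them. The corresponding numbers $\varepsilon_j$ satisfy $3^m\sum_j\varepsilon_j\le\eta$ by (\ref{eq:cut2}). Hence $\sum_j|H(\ii tx^j)-1|\le2\eta$, and
\[
\Big|\prod_jH(\ii tx^j)-1\Big|\le e^{2\eta}-1\le7\eta .
\]
Let $v=\sum_jQ(x^j)$, so that $1/2\le1-2\Lambda\le v\le1$. We have
\[
\prod_jEe^{\ii tT(x^j)}=e^{-vt^2/2}\prod_jH(\ii tx^j)
\qquad\text{and}\qquad
|e^{-vt^2/2}-e^{-t^2/2}|\le\Lambda t^2e^{-t^2/4}.
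\]
Adding the error (\ref{eq:cut1}), we find that, whatever the value of $\eta$,
\[
\frac{|\varphi(t)-e^{-t^2/2}|}{t}\le\Lambda\,\Omega(t),\qquad
\Omega(t)=8\tau^{-4/3}+\left(t+168\,t^2\tau^{7/3}e^{11\tau^{5/3}}\right)e^{-t^2/4}.
\]
The function $\Omega$ is integrable on $(0,\infty)$. Esseen's inequality (Appendix \ref{app:quoted}) with $t_0=1/(2\Lambda)$ gives $\KD\le\{7+\int_0^\infty\Omega(t)\,dt\}\Lambda$.
\end{proof}

The order of the bound is attained for every design. Indeed, let $\yc$ be any vector of zeros and ones with $\sigma>0$. Then $\Lambda=\min(1,1/\sigma)$. By Chebyshev's inequality, the integer-valued variable $\HT$ has an atom of mass at least $3/\{4(4\sigma+1)\}$. Since $\KD$ is at least half of this mass, $\KD\ge3\Lambda/40$.

Theorem \ref{theo:be} extends to strongly Rayleigh designs of random size. Such a design is the trace on $U$ of a strongly Rayleigh design of fixed size on a larger population (Appendix \ref{app:quoted}), and we give the value $0$ to the new units. The inequality then holds with one more index $0$ in the sum, for which $\yc_0=0$ and $\Delta_{0k}=\Cov(I_k,|S|)$.

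We return to fixed size. Since $\psi(u)\le u^{2+\delta}$ for $0<\delta\le1$, we have for any real $\beta$
\begin{equation} \label{eq:lyap}
\Lambda\le\frac{2^{1+\delta}}{\sigma^{2+\delta}}\sum_{k\in U}\pi_k(1-\pi_k)|\yc_k-\beta|^{2+\delta},
\end{equation}
which gives a bound of Lyapunov type. More generally, consider the Lindeberg condition
\begin{itemize}
\item[L:] For every $\epsilon>0$, $\displaystyle\quad L(\epsilon):=\sigma^{-2}\sum_{k<l}\Delta_{kl}\,d_{kl}^2\,1(d_{kl}>\epsilon\sigma)\longrightarrow0$.
\end{itemize}
For $\epsilon\le1$ we have $\epsilon L(\epsilon)\le\Lambda\le\epsilon+L(\epsilon)$. Thus (L) is equivalent to $\Lambda\to0$, and it implies asymptotic normality.

As for independent variables, a converse must exclude the case of a dominant component which happens to be nearly normal. For a determinantal design, the squared singular values of $(\Id-K)D_{\yc}K$ add up to $\sigma^2$. When one unit is drawn independently in each of several strata, the nonzero ones are the variances of the strata. The analogue of Feller's ratio is therefore
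\[
\rho=\sigma^{-2}\|(\Id-K)D_{\yc}K\|^2=\sigma^{-2}\|D_{\yc}K-KD_{\yc}\|^2 .
\]

\begin{theo} \label{theo:lf}
For pivotal sampling, and more generally for determinantal designs of fixed size, (L) holds if and only if $\KD\to0$ and $\rho\to0$.
\end{theo}

\begin{proof}
Assume that $\sigma=1$, and put $D=D_{\yc}$ and $K_t=e^{-\ii tD}Ke^{\ii tD}$.

Suppose that (L) holds. Then $\KD\to0$ by Theorem \ref{theo:be}. The entries of $K_t-K+\ii t(DK-KD)$ are $(e^{-\ii r}-1+\ii r)K_{kl}$ with $r=t(\yc_k-\yc_l)$, and $|e^{-\ii r}-1+\ii r|^2\le4\psi(|r|)$. For $t\ge1$, the squared Frobenius norm of this matrix is thus at most $8t^3\Lambda$. Also $\|K_t-K\|\le1$, as both matrices are orthogonal projections. Hence $\sqrt\rho\le t^{-1}+(8t\Lambda)^{1/2}$, and the choice $t=\Lambda^{-1/3}$ gives $\sqrt\rho\le4\Lambda^{1/3}\to0$.

Conversely, suppose that $\KD\to0$ and $\rho\to0$. Let $Z=\Gamma^*e^{\ii D}\Gamma$ and
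\[
P=\Id-Z^*Z=\Gamma^*(\Id-K_1)\Gamma .
\]
This matrix is positive semidefinite, $|Ee^{\ii T(\yc)}|^2=\det(\Id-P)$, and
\[
\tr P=2\sum_{k<l}\Delta_{kl}(1-\cos d_{kl})\le1 .
\]
The derivative of $K_t$ has norm $\sqrt\rho$, so that $\|P\|=\|(\Id-K_1)K\|^2\le\|K-K_1\|^2\le\rho$. Once $\rho\le1/2$, we get $|\log\det(\Id-P)+\tr P|\le\tr P^2\le\rho$. As $|Ee^{\ii T(\yc)}|^2\to e^{-1}$, it follows that $\tr P\to1$, that is,
\[
\sum_{k<l}\Delta_{kl}\left(d_{kl}^2-2+2\cos d_{kl}\right)\longrightarrow0 .
\]
The function $(d^2-2+2\cos d)/d^2$ is positive, and is bounded away from zero on $[\epsilon,\infty)$. This gives (L).
\end{proof}

For ordered pivotal sampling, these results can be read on the microstrata of Chauvet (2012). Let $V_k=\pi_1+\cdots+\pi_k$. For $i=1,\ldots,n-1$, let $k_i$ be the unit with $V_{k_i-1}<i\le V_{k_i}$, and put $a_i=i-V_{k_i-1}$ and $b_i=V_{k_i}-i$. With $k_0=0$ and $k_n=N+1$, the microstratum $U_i$ is $\{k\in U:k_{i-1}\le k\le k_i\}$. Its units carry weights $\alpha_{ik}$, equal to $b_{i-1}$ for $k=k_{i-1}$, to $a_i$ for $k=k_i$, and to $\pi_k$ otherwise. These weights add up to one. Put
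\[
s_i^2=\sum_{k<l\in U_i}\alpha_{ik}\alpha_{il}d_{kl}^2,\qquad s^2=\sum_{i=1}^ns_i^2,\qquad
\Lambda_0=\sum_{i=1}^n\sum_{k<l\in U_i}\alpha_{ik}\alpha_{il}\,\psi\!\left(\frac{d_{kl}}{s}\right).
\]
Thus $s_i^2$ is the variance of one draw in $U_i$. The assumptions of Chauvet (2015, Theorem 1) are that, for some constants $f_1<1$, $C_1$ and $C_2>0$:
\begin{itemize}
\item[H1:] $\max_k\pi_k\le f_1$;
\item[H2:] $\sum_k\pi_k(\yc_k-t_y/n)^4\le C_1N^4/n^3$;
\item[H3:] $s^2\ge C_2N^2/n$.
\end{itemize}

\begin{coro} \label{coro:ops}
Consider ordered pivotal sampling under (H1) alone. Then $\KD\le C(f_1)\Lambda_0$, where $C(f_1)$ depends only on $f_1$. Moreover, $\Lambda_0\to0$ if and only if $\KD\to0$ and $\max_is_i/s\to0$. If (H2) and (H3) also hold, then $\KD=O(n^{-1/2})$.
\end{coro}

\begin{proof}
By Lemma \ref{lem:micro} in Appendix \ref{app:micro}, the ratios $\sigma/s$ and $\Lambda/\Lambda_0$ lie between positive constants depending on $f_1$, and $\rho=O(\max_is_i^2/s^2)$. Also, $\max_is_i^2/s^2\le\epsilon^2+\Lambda_0/\epsilon$ for $0<\epsilon\le1$. The first two statements now follow from Theorems \ref{theo:be} and \ref{theo:lf}. Under (H2), H\"older's inequality gives $\sum_k\pi_k|\yc_k-t_y/n|^3\le C_1^{3/4}N^3/n^2$. The last statement follows from (H3) and from (\ref{eq:lyap}) with $\delta=1$.
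\end{proof}

For instance, take the linear trend $\yc_k=k$ with $\pi_k=2/5$. No rescaling of $y$ satisfies both (H2) and (H3), and the range of $\yc$ is of order $\sqrt n\,\sigma$. Corollary \ref{coro:ops} still gives $\KD=O(n^{-1/2})$.

It is essential that the tree does not depend on the outcomes of the duels. In the first local pivotal method of Grafstr\"om et al.\ (2012), a duel opposes two undecided units which are nearest neighbours of each other. Place $N=2n+1$ units on a line, with strictly increasing gaps in $(1,2)$. Take $\pi_1=\pi_2=1/4$ and $\pi_k=1/2$ otherwise, and let $\yc_k\in\{0,1\}$ be the parity of $\lfloor k/2\rfloor$. The first duel is $(1,2)$. If unit $2$ survives, the next duels are $(2,3),(4,5),\ldots,(2n,2n+1)$, and their outcomes do not affect $\HT$. If unit $1$ survives, they are $(3,4),\ldots,(2n-1,2n),(1,2n+1)$, and the conditional variance is at least $(n-1)/4$. Hence $\sigma^2\ge(n-1)/8$ and $\Lambda=\min(1,1/\sigma)\to0$. However, $\HT$ has an atom of mass at least $1/2$, so that $\KD\ge1/4$.

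\section{A model-assisted central-limit theorem} \label{sec:model}

We now let $y_U=(y_1,\ldots,y_N)$ be random and independent of $S$, with an arbitrary dependence between its entries. The design variance $\sigma^2=Q(\yc)$ is then random, and is allowed to vanish. We assume that $\bar\sigma^2=E(\sigma^2)=V(\HT-t_y)$ is positive and finite, and we put $\bar\Lambda=\sum_{k<l}\Delta_{kl}\psi(d_{kl}/\bar\sigma)$.

\begin{theo} \label{theo:model}
Suppose that the design is strongly Rayleigh of fixed size, and that $\bar\Lambda\to0$ in probability. Then $(\HT-t_y)/\bar\sigma$ converges in distribution to $\mathcal{N}(0,1)$, under the model and the design jointly, if and only if $\sigma/\bar\sigma\to1$ in probability.
\end{theo}

\begin{proof}
Let $W=\sigma/\bar\sigma$, and let $\xi$ be an independent standard normal variable. Let $f$ be smooth with compact support, and put
\[
R_f=\left|E\left[f\{(\HT-t_y)/\bar\sigma\}-f(W\xi)\mid y_U\right]\right| .
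\]
Comparing both terms with $f(0)$ gives $R_f\le2W\sup|f'|$. If $W>0$, an integration by parts and Theorem \ref{theo:be} give $R_f\le C\Lambda\int|f'|\le C\max(1,W^{-3})\bar\Lambda\int|f'|$. We use the first bound when $W\le\epsilon$ and the second when $W>\epsilon$. This shows that $R_f\to0$ in probability, and also in mean since $R_f$ is bounded. Therefore $(\HT-t_y)/\bar\sigma$ is asymptotically standard normal if and only if $W\xi$ is. The latter means that $Ee^{-t^2W^2/2}\to e^{-t^2/2}$ for all $t$. By the continuity theorem for Laplace transforms, this is equivalent to $W\to1$ in probability.
\end{proof}

Chauvet (2015, Theorem 2) studies ordered pivotal sampling under the model $\yc_k=\beta+\epsilon_k$. Besides (H1), he assumes that $\sum_k\pi_kE(\epsilon_k^4)=O(N^4/n^3)$, that $E(s^2)$ is at least of order $N^2/n$, and that three sums of fourth-order covariances are small. Without this last assumption, the proof of Corollary \ref{coro:ops} gives $E(\bar\Lambda)=O(n^{-1/2})$. Theorem \ref{theo:model} thus replaces the covariance assumption by a necessary and sufficient one.

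\section{Conclusion} \label{sec:conc}

Under a strongly Rayleigh design, the HT-estimator satisfies the same form of Berry-Esseen inequality as a sum of independent variables. Under pivotal sampling it satisfies the full Lindeberg-Feller theorem. The constant produced by our proof is far too large for numerical use, and finding a moderate one is an open problem. We have also proved the converse only for determinantal designs.

All the statements are normalized by the true variance. Its estimation is a separate difficulty, since many of the $\pi_{kl}$ vanish under pivotal sampling; we refer to Chauvet and Le Gleut (2021). For the local pivotal method, the example of Section \ref{sec:tcl} shows that a central-limit theorem needs more than a Lindeberg condition.

\section*{References}
\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Borcea, J., Br\"and\'en, P., and Liggett, T.M. (2009). Negative dependence and the geometry of polynomials. \textit{J. Amer. Math. Soc.} \textbf{22} 521--567.

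Br\"and\'en, P., and Jonasson, J. (2012). Negative dependence in sampling. \textit{Scand. J. Stat.} \textbf{39} 830--838.

Bulinski, A., and Shabanovich, E. (1998). Asymptotical behaviour for some functionals of positively and negatively dependent random fields. \textit{Fundam. Prikl. Mat.} \textbf{4} 479--492.

Chauvet, G. (2012). On a characterization of ordered pivotal sampling. \textit{Bernoulli} \textbf{18} 1320--1340.

Chauvet, G. (2015). Martingale central-limit theorems for pivotal sampling. arXiv:1510.08895.

Chauvet, G. (2019). Properties of Chromy's sampling procedure. arXiv:1912.10896.

Chauvet, G., and Le Gleut, R. (2021). Inference under pivotal sampling: properties, variance estimation, and application to tesselation for spatial sampling. \textit{Scand. J. Stat.} \textbf{48} 108--131.

Deville, J-C., and Till\'e, Y. (1998). Unequal probability sampling without replacement through a splitting method. \textit{Biometrika} \textbf{85} 89--101.

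Dinh, T-C., Ghosh, S., Tran, H-S., and Tran, M-H. (2021). Gaussian fluctuations for spin systems and point processes: near-optimal rates via quantitative Marcinkiewicz's theorem. arXiv:2107.08469.

Feller, W. (1968). On the Berry-Esseen theorem. \textit{Z. Wahrsch. Verw. Gebiete} \textbf{10} 261--268.

Feller, W. (1971). \textit{An introduction to probability theory and its applications}, Vol.\ II, 2nd ed. Wiley, New York.

Ghosh, S., Liggett, T.M., and Pemantle, R. (2017). Multivariate CLT follows from strong Rayleigh property. \textit{Proceedings of ANALCO 2017} 139--147.

Grafstr\"om, A., Lundstr\"om, N.L.P., and Schelin, L. (2012). Spatially balanced sampling through the pivotal method. \textit{Biometrics} \textbf{68} 514--520.

H\'ajek, J. (1964). Asymptotic theory of rejective sampling with varying probabilities from a finite population. \textit{Ann. Math. Statist.} \textbf{35} 1491--1523.

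Helton, J.W., and Vinnikov, V. (2007). Linear matrix inequality representation of sets. \textit{Comm. Pure Appl. Math.} \textbf{60} 654--674.

Knese, G. (2019). Global bounds on stable polynomials. \textit{Complex Anal. Oper. Theory} \textbf{13} 1895--1915.

Lewis, A.S., Parrilo, P.A., and Ramana, M.V. (2005). The Lax conjecture is true. \textit{Proc. Amer. Math. Soc.} \textbf{133} 2495--2499.

Loonis, V., and Mary, X. (2019). Determinantal sampling designs. \textit{J. Statist. Plann. Inference} \textbf{199} 60--88.

Michelen, M., and Sahasrabudhe, J. (2019). Central limit theorems and the geometry of polynomials. arXiv:1908.09020.

Newman, C.M. (1984). Asymptotic independence and limit theorems for positively and negatively dependent random variables. In \textit{Inequalities in statistics and probability}, IMS, Hayward, 127--140.

Osipov, L.V. (1966). Refinement of Lindeberg's theorem. \textit{Theory Probab. Appl.} \textbf{11} 299--302.

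Soshnikov, A. (2002). Gaussian limit for determinantal random point fields. \textit{Ann. Probab.} \textbf{30} 171--187.

Srinivasan, A. (2001). Distributions on level-sets with applications to approximation algorithms. \textit{Proceedings of the 42nd IEEE Symposium on Foundations of Computer Science} 588--597.

\endgroup

\appendix

\section{Additional results for Proposition \ref{prop:complex}} \label{app:cum}

Here the design is strongly Rayleigh of fixed size. We write $n_A=\sum_{k\in A}I_k$, and $\kappa(X,Y,Z)=E\{(X-EX)(Y-EY)(Z-EZ)\}$ for the joint third cumulant.

\begin{lemma} \label{lem:cum}
If $A_0\cap A=\emptyset$ and $A'\subset A$, then $|\kappa(n_{A_0},n_A,n_{A'})|\le-\Cov(n_{A_0},n_A)$.
\end{lemma}

\begin{proof}
By summation, it suffices to treat $A_0=\{k\}$. Suppose first that $A'=A$. Let $R(w)=E(w^{n_A})$, $R_1(w)=E(I_kw^{n_A})$ and $F=R_1/R$. The polynomial $R(w)+(v-1)R_1(w)$ is obtained from $g$ by putting $z_k=v$, $z_l=w$ for $l\in A$, and $z_l=1$ elsewhere. It equals $1$ at $v=w=1$. By Hurwitz's theorem, it has no zero with $\im v>0$ and $\im w>0$. For the same reason, $R$ has no zero with $\im w>0$.

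It follows that $\im F(w)\le0$ when $\im w>0$, since otherwise $v=1-1/F(w)$ would give a zero. So the poles of the real rational function $F$ are real and simple, with positive residues. Moreover, $F$ is bounded at infinity, and $R>0$ on $(0,\infty)$. Hence
\[
F(w)=F(\infty)+\sum_j\frac{\mu_j}{w+r_j},\qquad\mu_j>0,\quad r_j\ge0 .
\]
The first two derivatives of $F(e^\lambda)$ at $\lambda=0$ are
\[
\Cov(I_k,n_A)=-\sum_j\frac{\mu_j}{(1+r_j)^2},\qquad
\kappa(I_k,n_A,n_A)=\sum_j\frac{\mu_j}{(1+r_j)^2}\,\frac{1-r_j}{1+r_j},
\]
which proves the case $A'=A$. In general, with $A''=A\setminus A'$,
\[
2\kappa(I_k,n_A,n_{A'})=\kappa(I_k,n_A,n_A)+\kappa(I_k,n_{A'},n_{A'})-\kappa(I_k,n_{A''},n_{A''}).
\]
By the first case, the absolute value of the right-hand side is at most $-\Cov(I_k,n_A+n_{A'}+n_{A''})=-2\Cov(I_k,n_A)$.
\end{proof}

\begin{lemma} \label{lem:tilt}
Let $x$ be a real vector, and let $f,f_1,f_2,f_3$ be real, continuous and piecewise affine. Then
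\begin{equation} \label{eq:k3}
\left|\kappa\left[T\{f_1(x)\},T\{f_2(x)\},T\{f_3(x)\}\right]\right|\le2B(x)\prod_{j=1}^3\sup|f_j'| .
\end{equation}
If $u=f(x)$ and $\int|f'|\le L$, then $B_u(x)\le e^{4L}B(x)$.
\end{lemma}

\begin{proof}
Let $M(r)=\sum_{k:x_k>r}I_k=n-\sum_{k:x_k\le r}I_k$. We have
\begin{equation} \label{eq:layer}
T\{f(x)\}=\int f'(r)\{M(r)-EM(r)\}\,dr ,
\end{equation}
where the integrand vanishes outside a bounded interval. For $r\le s$, put
\[
\gamma(r,s)=\Cov\{M(r),M(s)\}=\sum_{x_k\le r,\ x_l>s}\Delta_{kl}.
\]
Integrating the contribution of each pair, we obtain
\begin{equation} \label{eq:B}
B(x)=6\iint_{r<s}(s-r)\gamma(r,s)\,dr\,ds .
\end{equation}
The function $\kappa(q,r,s)=\kappa\{M(q),M(r),M(s)\}$ is symmetric, and
\begin{equation} \label{eq:min}
|\kappa(q,r,s)|\le\min\{\gamma(q,r),\gamma(r,s)\}\qquad\text{for }q\le r\le s .
\end{equation}
Indeed, the first bound is Lemma \ref{lem:cum} with $(A_0,A,A')=(\{x\le q\},\{x>r\},\{x>s\})$. The second is Lemma \ref{lem:cum} with $(A_0,A,A')=(\{x>s\},\{x\le r\},\{x\le q\})$.

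On $\{q<r<s\}$, we use the bound $\gamma(q,r)$ where $s-r\le r-q$, and the bound $\gamma(r,s)$ elsewhere. By (\ref{eq:B}), each of these two regions contributes at most $B(x)/6$ to the integral of $|\kappa|$. Hence $\iiint_{\mathbb{R}^3}|\kappa|\le2B(x)$, and (\ref{eq:k3}) follows from (\ref{eq:layer}).

For the second statement, we claim that for every $q$,
\begin{equation} \label{eq:four}
6\iint_{r<s}(s-r)|\kappa(q,r,s)|\,dr\,ds\le4B(x).
\end{equation}
Where $q\notin(r,s)$, (\ref{eq:min}) gives $|\kappa|\le\gamma(r,s)$, and the contribution is at most $B(x)$. Where $r<q<s$, we use $|\kappa|\le\gamma(r,q)$ if $s-q\le q-r$, and $|\kappa|\le\gamma(q,s)$ otherwise. The contribution is at most
\begin{multline*}
9\int_{r<q}(q-r)^2\gamma(r,q)\,dr+9\int_{s>q}(s-q)^2\gamma(q,s)\,ds\\
=3\sum_{x_k\le q<x_l}\Delta_{kl}\left\{(q-x_k)^3+(x_l-q)^3\right\}\le3B(x).
\end{multline*}
This proves (\ref{eq:four}). By (\ref{eq:layer}), the derivative of $\gamma_{\lambda u}(r,s)$ in $\lambda$ is $\int f'(q)\kappa_{\lambda u}(q,r,s)\,dq$. Applying (\ref{eq:B}) and (\ref{eq:four}) to the design tilted by $\lambda u$, we get $\frac{d}{d\lambda}B_{\lambda u}(x)\le4LB_{\lambda u}(x)$. It remains to integrate from $0$ to $1$.
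\end{proof}

\section{Additional results for Corollary \ref{coro:ops}} \label{app:micro}

\begin{lemma} \label{lem:micro}
For ordered pivotal sampling under (H1), there is a constant $C'$ depending only on $f_1$ such that $\sigma/s$ and $\Lambda/\Lambda_0$ lie in $[1/C',C']$, and $\rho\le C'\max_is_i^2/s^2$.
\end{lemma}

\begin{proof}
The sets $U_i^-=U_i\setminus\{k_i\}$ form a partition of $U$, and so do the sets $U_j^+=U_j\setminus\{k_{j-1}\}$. If $k<l$, $k\in U_i^-$ and $l\in U_j^+$, then $i\le j$. Deville's formulas for $\pi_{kl}$ (Chauvet, 2012, Theorem 5.2) can be written as
\[
\Delta_{kl}=\omega_{kl}\,\alpha_{ik}\alpha_{jl}\prod_{r=i}^{j-1}c_r,\qquad
c_r=\frac{a_rb_r}{(1-a_r)(1-b_r)}=\frac{a_rb_r}{1-\pi_{k_r}+a_rb_r}.
\]
Here $\omega_{kl}$ is the product of a factor $(1-\pi_k)/(1-b_{i-1})$, present only if $k=k_{i-1}$, and of a factor $(1-\pi_l)/(1-a_j)$, present only if $l=k_j$. With $q=1-f_1$ and $c=1/(1+q)<1$, we have $q^2\le\omega_{kl}\le1$ and $c_r\le\min(c,a_rb_r/q)$.

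Let $\chi(u)$ be either $u^2$ or $\psi(u/\sigma)$. It is nondecreasing, and $\chi(mu)\le m^3\chi(u)$ for $m\ge1$. Put
\[
A_r=\sum_{k<l\in U_r}\alpha_{rk}\alpha_{rl}\chi(d_{kl}),\qquad
\Sigma_{ij}=\sum_{k\in U_i^-,\ l\in U_j^+,\ k<l}\Delta_{kl}\chi(d_{kl}).
\]
Then $q^2A_i\le\Sigma_{ii}\le A_i$. For $j>i$, put $m=j-i+1$ and join $k$ to $l$ by the $m$ links $(k,k_i),(k_i,k_{i+1}),\ldots,(k_{j-1},l)$. By the triangle inequality, $\chi(d_{kl})$ is at most $m^3$ times the sum of the values of $\chi$ on these links. We use $c_i\le a_i/q$ for the first link, $c_{j-1}\le b_{j-1}/q$ for the last link, and $c_{r-1}c_r\le b_{r-1}a_r/q^2$ for the link $(k_{r-1},k_r)$. In each case the other factors are bounded by $c$. Summing over $k$ and $l$ gives
\begin{equation} \label{eq:chain}
\Sigma_{ij}\le q^{-2}m^3c^{m-3}\sum_{r=i}^jA_r ,
\end{equation}
which also holds for $m=1$. Each $r$ belongs to at most $m$ intervals $\{i,\ldots,j\}$ of cardinality $m$, and so
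\[
q^2\sum_rA_r\le\sum_{k<l}\Delta_{kl}\chi(d_{kl})\le q^{-2}\Big(\sum_{m\ge1}m^4c^{m-3}\Big)\sum_rA_r .
\]
The first choice of $\chi$ bounds $\sigma/s$ from both sides. The second choice then does the same for $\Lambda/\Lambda_0$.

Finally, $D_{\yc}K-KD_{\yc}=G-G^*$, where $G$ is strictly upper triangular and $|G_{kl}|^2=\Delta_{kl}d_{kl}^2$ for $k<l$. By (\ref{eq:chain}) with $\chi(u)=u^2$, the block of $G$ with rows $U_i^-$ and columns $U_j^+$ has Frobenius norm at most $q^{-1}m^2c^{(m-3)/2}\max_rs_r$. The blocks with a given $m$ have disjoint rows and disjoint columns, so the operator norm of their sum obeys the same bound. Summing over $m$ gives the bound on $\rho$.
\end{proof}

\section{General results used in the proofs} \label{app:quoted}

\paragraph{Strongly Rayleigh designs} (Borcea et al., 2009, Section 4). A strongly Rayleigh design is negatively associated: $\Cov(F,G)\le0$ whenever $F$ and $G$ are nondecreasing functions of disjoint sets of indicators. Moreover, any strongly Rayleigh design on $U$ is the law of $S'\cap U$, where $S'$ follows a strongly Rayleigh design of fixed size $N$ on a set of $2N$ units containing $U$.

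\paragraph{The Helton-Vinnikov theorem} (Helton and Vinnikov, 2007, in the form given by Lewis et al., 2005). Let $F(\lambda,\alpha,\beta)$ be a real homogeneous polynomial of degree $n$ with $F(1,0,0)=1$. Suppose that $F(\cdot,\alpha,\beta)$ has only real roots for all real $\alpha,\beta$. Then $F(\lambda,\alpha,\beta)=\det(\lambda\Id+\alpha X+\beta Y)$ for some real symmetric $n\times n$ matrices $X$ and $Y$.

\paragraph{Carath\'eodory's inequality.} If $G$ is holomorphic with $\re G\ge0$ on the disc $|w|<R$, then on this disc
\[
|G(w)-G(0)|\le\frac{2|w|}{R-|w|}\re G(0).
\]

\paragraph{Esseen's inequality} (Feller, 1971, Section XVI.3). If $F$ is the distribution function of a centered variable with characteristic function $\varphi$, then for any $t_0>0$,
\[
\sup_u|F(u)-\Phi(u)|\le\frac2\pi\int_0^{t_0}\frac{|\varphi(t)-e^{-t^2/2}|}{t}\,dt+\frac{24}{\pi\sqrt{2\pi}\,t_0}.
\]

\end{document}
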